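\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Le}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Rk}[Theo]{Remark}

\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
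\newcommand{\OO}{\mathcal{O}}
\newcommand{\cor}[1]{\langle #1\rangle}

\title{The free-fermion eight-vertex model:\\ uniqueness of the Gibbs measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Gibbs measures of the $Z$-invariant free-fermion eight-vertex model on lozenge graphs with bounded angles. For elliptic moduli $k^2<l^2<1$ there is exactly one, whether or not translation invariance is imposed. It is given by the local formula that Melotti obtained for $0\le k<l<1$. For $k^2=l^2$, the six-vertex case, there are several. We also prove uniqueness on every periodic quadrangulation, for a two-parameter family of weights at each face of the fundamental domain. The proof identifies eight-vertex Gibbs measures with those of a single Ising model, and extends the Aizenman--Higuchi theorem to periodic and to $Z$-invariant planar Ising models.
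\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The eight-vertex model (8V-model) of Sutherland \cite{Sutherland} and of Fan and Wu \cite{FanWu} is a measure on the even subgraphs of a four-regular planar graph. On the square lattice it was solved by Baxter \cite{Baxter}. At its free-fermion point it becomes a non-bipartite dimer model, whose correlations are Pfaffians. Such exact solutions produce one infinite-volume state, usually as a limit of measures on tori, and leave open whether other boundary conditions produce other states. For bipartite dimers they do, and the ergodic states were classified in \cite{KOS}. That theory does not cover non-bipartite dimers. Here we settle the question for a large class of free-fermion 8V-models.

We work in the setting of Melotti \cite{Melotti}. Let $\QQ=(\VV,\EE)$ be a quadrangulation of the plane, with faces $\FF$ and with vertices colored black and white. The model lives on the dual of $\QQ$. It has four weights $A,B,C,D$ at each face, defined up to a common factor, which satisfy $A^2+B^2=C^2+D^2$. They are described by two functions $0<\alpha\le\beta<\frac\pi2$ on $\FF$:
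\begin{equation}
\label{eq:weights}
[A:B:C:D]=\Big[\sin\tfrac{\alpha+\beta}{2}:\cos\tfrac{\alpha+\beta}{2}:\cos\tfrac{\beta-\alpha}{2}:\sin\tfrac{\beta-\alpha}{2}\Big].
\end{equation}
The case $\alpha=\beta$ is a six-vertex model (6V-model).

Suppose that $\QQ$ is a \emph{lozenge graph}: each face $f$ is a rhombus of side $1$, with half-angle $\theta(f)$ at its black vertices. We assume that the angles are \emph{bounded}, that is, $\epsilon\le\theta\le\frac\pi2-\epsilon$ for some $\epsilon>0$. For moduli with $-\infty<k^2\le l^2<1$, the \emph{$Z$-invariant} weights of \cite{Melotti} are
\begin{equation}
\label{eq:zinv}
\alpha=\am\big(\tfrac{2\mathrm K(k)}{\pi}\theta\,\big|\,k\big),\qquad
\beta=\am\big(\tfrac{2\mathrm K(l)}{\pi}\theta\,\big|\,l\big).
\end{equation}
For $0\le k<l<1$, Theorem~6 of \cite{Melotti} constructs an ergodic Gibbs measure $\mathcal P$ such that
\begin{equation}
\label{eq:local}
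\mathcal P(e_1,\dots,e_p\in\tau)^2=\det\big[(K_{k,l}^{-1})_{\mathrm V}\big],
\qquad
K_{k,l}^{-1}=\tfrac12\big((I+T)K_{k,k}^{-1}+(I-T)K_{l,l}^{-1}\big).
\end{equation}
Here the matrices have two indices for each edge of $\QQ$, the set $\mathrm V$ consists of those of $e_1,\dots,e_p$, and $T$ is a weighted involution exchanging the two indices of an edge. The entries of $K_{k,k}^{-1}$ are the local contour integrals of Boutillier, de Tili\`ere and Raschel \cite{BdTR}. That theorem does not exclude other Gibbs measures. Its range also omits Baxter's color-independent weights, for which $(1-k^2)(1-l^2)=1$. Our main result is the following.

\begin{Theo}
\label{theo:main}
Let $\QQ$ be a lozenge graph with bounded angles, and let $-\infty<k^2\le l^2<1$. The $Z$-invariant 8V-model has a unique Gibbs measure if and only if $k^2<l^2$. In that case the measure is given by \eqref{eq:local}, and its edge-edge covariances decay exponentially.
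\end{Theo}

Uniqueness is meant among all solutions of the DLR equations. Thus the finite-volume measures converge to $\mathcal P$ for every sequence of boundary conditions, and $\mathcal P$ is tail trivial. The graph need not be periodic, and the critical lines $k=0$ and $l=0$ are included.

On periodic graphs, $Z$-invariance is not needed. By \emph{periodic} we mean invariant, together with the colors, under a lattice of translations of rank two.

\begin{Theo}
\label{theo:per}
Let $\QQ$, $\alpha$ and $\beta$ be periodic. If $0<\alpha<\beta<\frac\pi2$ at every face, the 8V-model has a unique Gibbs measure, whose edge-edge covariances decay exponentially. If $0<\alpha=\beta<\frac\pi2$ at every face, it has several.
\end{Theo}

\medskip

There are two ingredients. The first is a description of all Gibbs measures which uses no symmetry. The \emph{Ising model $\alpha$} has spins on the black vertices and couplings $\tanh J_f=\tan\frac{\alpha(f)}2$. We call $\alpha$ \emph{cold} if the dual Ising model has exponentially decaying correlations. We call $\QQ$ \emph{tame} if its faces have bounded diameter and each unit disc meets a bounded number of them. Periodic graphs and lozenge graphs with bounded angles are tame.

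\begin{Theo}
\label{theo:class}
Let $\QQ$ be tame. Suppose that $\alpha$, $\beta-\alpha$ and $\frac\pi2-\beta$ are bounded below by a positive constant, and that $\beta$ is cold. Given a flip-invariant Gibbs measure $\nu$ of the Ising model $\alpha$, define spins on $\VV$ as follows.
\begin{itemize}
\item The black spins are $\sigma_b=s_bt_b$, where $s$ follows the plus state of the Ising model $\beta$, and $t$ is independent of $s$ with law $\nu$.
\item Given these, the white spins follow the infinite-volume Ising measure with free boundary conditions, with coupling $\frac12\log\frac CA$ at faces whose black spins agree and $\frac12\log\frac BD$ at the others.
\end{itemize}
Let $\tau$ be the set of edges whose endpoints have opposite spins. Then the map from $\nu$ to the law of $\tau$ is an affine bijection onto the set of Gibbs measures of the 8V-model.
\end{Theo}

In Theorems~\ref{theo:main} and~\ref{theo:per}, one can make $\beta$ cold by exchanging the colors if necessary. Some assumption such as periodicity is needed for uniqueness: a row of weak couplings can bind an Ising interface \cite{Abraham}, and Theorem~\ref{theo:class} turns such a state into a new 8V Gibbs measure.

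The finite-volume relation with two Ising models is known \cite{Dubedat}, \cite[Corollary~14]{Melotti}. The difficulty is that it does not apply to a general 8V boundary condition, which fixes spins of both colors. We screen off the white boundary spins with a random-cluster representation of the type used in \cite{PV,GP}. Ryan \cite{Ryan} recently proved a uniqueness statement for a monotone eight-vertex random-cluster model; we use no monotonicity of the 8V-model. Instead we show that boundedly many arms reach in from the boundary, following an idea of Coquille, Duminil-Copin, Ioffe and Velenik \cite{CDIV} for the Potts model, and we cut these arms using $D>0$.

\medskip

The second ingredient concerns the Ising model alone.

\begin{Theo}
\label{theo:ising}
Suppose either that $\QQ$ and $\alpha:\FF\to(0,\frac\pi2)$ are periodic, or that $\QQ$ is a lozenge graph with bounded angles and $\alpha$ is given by \eqref{eq:zinv} with $k^2\in(-\infty,1)$. Then every Gibbs measure of the Ising model $\alpha$ is a mixture of the plus and minus states.
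\end{Theo}

On $\Z^2$ this is the theorem of Aizenman \cite{Aizenman} and Higuchi \cite{Higuchi}; see \cite{CV,CDIV,GM} for refinements and for Potts models. Georgii and Higuchi \cite{GH} treat other lattices with reflection symmetries, and Raoufi \cite{Raoufi} treats invariant states on transitive amenable graphs. We know of no earlier proof for general periodic graphs or for non-periodic lozenge graphs. Ours uses the asymptotics of an inverse Kasteleyn matrix to show that an interface passing near the origin would have to occupy an area of order $r^2$ in the disc of radius $r$, whereas it occupies an area $O(r)$.

We do not treat lozenge graphs with unbounded angles, periodic weights for which $D$ vanishes at some faces but not at all of them, or positive free-fermion weights outside the range $0<\alpha\le\beta<\frac\pi2$.

\subsection*{Outline of the paper}

Section~\ref{sec:def} contains definitions and standard facts. Theorem~\ref{theo:class} is proved in Section~\ref{sec:coupl}. In Section~\ref{sec:kast} we reduce Theorem~\ref{theo:ising} to a condition on the inverse Kasteleyn matrix, check it for periodic graphs, and prove Theorem~\ref{theo:per}. In Section~\ref{sec:zinv} we check it in the $Z$-invariant regime and prove Theorem~\ref{theo:main}. A saddle-point estimate is postponed to Appendix~\ref{sec:app}.

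\section{Definitions}
\label{sec:def}

Throughout, $\QQ$ is a tame quadrangulation of the whole plane, without multiple edges. Its black and white vertex sets are $\BB$ and $\WW$. The black diagonals of the faces form a graph $G^\BB$, and the white diagonals form its dual $G^\WW$. A set of faces is thus a subgraph of either one; \emph{clusters} always refer to $G^\WW$.

We place the origin at a white vertex $o$ and write $\D_r$ for the disc of radius $r$. Constants implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on $\QQ$, the weights and $o$. The letter $\kappa$ denotes a positive constant of this kind, which may change from line to line.

\subsection{Eight-vertex model}

We identify each dual edge with the edge of $\QQ$ that it crosses. An \emph{8V-configuration} is then a set $\tau\subset\EE$ containing an even number of sides of each face. A face has weight $C$ if this number is $0$ or $4$. If it is $2$, the weight is $A$, $B$ or $D$ according as the two sides share a white vertex, share a black vertex, or are opposite. A \emph{Gibbs measure} is a law on configurations without faces of weight zero such that, given $\tau$ outside a finite set of edges, each completion has probability proportional to the product of the weights of the faces involved.

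Every $\tau$ is the set of disagreeing edges of two opposite spin configurations $\pm\sigma\in\{\pm1\}^\VV$. Finite modifications of $\tau$ correspond to finite spin flips. Hence, by choosing the global sign at random, we identify 8V Gibbs measures with flip-invariant Gibbs measures for $\sigma$.

At a face with vertices $b,w,b',w'$, put $x=\tan\frac\alpha2$, $y=\tan\frac\beta2$ and $\Sigma=\sigma_b\sigma_{b'}$. Then $[A:B:C:D]=[x+y:1-xy:1+xy:y-x]$, so the weight of the face is
\begin{equation}
\label{eq:spin}
1+xy\Sigma\quad\text{if }\sigma_w=\sigma_{w'},\qquad\qquad y+x\Sigma\quad\text{if }\sigma_w\ne\sigma_{w'}.
\end{equation}
Exchanging the colors exchanges $A$ and $B$. It therefore replaces $(\alpha,\beta)$ by $(\frac\pi2-\beta,\frac\pi2-\alpha)$.

\begin{Le}
\label{le:6v}
If $\QQ$ is periodic or is a lozenge graph, and $\alpha=\beta$ at every face, there are at least two Gibbs measures.
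\end{Le}

\begin{proof}
Configurations with no face of type $D$ correspond to functions $h:\VV\to\Z$ with increments $\pm1$, up to a constant, where $\{b,w\}\in\tau$ if $h(w)>h(b)$. The graph contains a bi-infinite geodesic $(v_n)$: in the periodic case by compactness, and in a lozenge graph because a path with all its steps in an open half-plane is geodesic. The function $h(v)=\lim_{n\to\infty}(n-d(v,v_n))$ has increments $\pm1$, and $h(v_n)=n$. A finite modification of $h$ cannot change it along the geodesic. So subsequential limits of the finite-volume measures with boundary conditions $h$ and $-h$ are Gibbs measures in which the edge $\{v_0,v_1\}$ has opposite deterministic states.
\end{proof}

\subsection{Ising model}
\label{sec:is}

Let $\alpha$ be bounded away from $0$ and $\frac\pi2$. We denote by $\nu_\alpha^\pm$ the plus and minus states of the Ising model $\alpha$. The dual model lives on $G^\WW$, with couplings
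\[
\tanh J^*_f=z_f:=e^{-2J_f}=\tan\big(\tfrac\pi4-\tfrac{\alpha(f)}2\big).
\]
For a finite $\Lambda\subset\FF$, let $\cor{\cdot}_\Lambda$ be the expectation in the dual model when only the faces of $\Lambda$ interact. Write $\sigma_S=\prod_{v\in S}\sigma_v$. By Griffiths' inequalities, $\cor{\sigma_S\sigma_{S'}}_\Lambda\ge\cor{\sigma_S}_\Lambda\cor{\sigma_{S'}}_\Lambda$, and $\cor{\sigma_S}_\Lambda$ increases with $\Lambda$ to a limit $\cor{\sigma_S}$. We set $g(a,v)=\cor{\sigma_a\sigma_v}$. Moving $a$ or $v$ by a bounded distance changes $g$ by a bounded factor. The function $\alpha$ is \emph{cold} if $g(a,v)\lesssim e^{-\kappa|a-v|}$.

We use the following classical facts.
\begin{enumerate}
\item[(I1)] \cite{Newman} For $i\in S$, $\cor{\sigma_S}\le\sum_{j\in S\setminus\{i\}}g(i,j)\cor{\sigma_{S\setminus\{i,j\}}}$.
\item[(I2)] \cite{Grimmett} The free random-cluster measure $\phi_\Lambda$ of the dual model is positively associated, and $\phi_\Lambda(\mathrm{Ev}_S)=\cor{\sigma_S}_\Lambda$. Here $\mathrm{Ev}_S$ is the event that each cluster contains an even number of points of $S$.
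\item[(I3)] \cite{GBK} If $S$ lies on the unbounded face of $\Lambda$, then $\cor{\sigma_S}_\Lambda$ is the Pfaffian of the numbers $\cor{\sigma_i\sigma_j}_\Lambda$, with $i,j\in S$ listed in cyclic order.
\item[(I4)] \cite{Lebowitz} For any Gibbs measure $\nu$ of the Ising model $\alpha$, with $\nu^+=\nu^+_\alpha$,
\[
\nu^+(\sigma_S)-\nu(\sigma_S)\ge\big|\nu^+(\sigma_{S'})\,\nu(\sigma_S\sigma_{S'})-\nu^+(\sigma_S\sigma_{S'})\,\nu(\sigma_{S'})\big|.
\]
\end{enumerate}

The \emph{domain walls} of a black spin configuration are the set $\eta$ of faces whose black spins differ. They form an even subgraph of $G^\WW$. Under any Gibbs measure, given $\eta\setminus\Lambda$, the set $\eta\cap\Lambda$ has law $\mathbb Q^S_\Lambda$, where $S$ is the set of odd vertices of $\eta\setminus\Lambda$. This law gives weight $\prod z_f$ to each subset of $\Lambda$ whose set of odd vertices is $S$. By the high-temperature expansion,
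\begin{equation}
\label{eq:energy}
\mathbb Q^S_\Lambda(f\in\eta)-\mathbb Q^\emptyset_\Lambda(f\in\eta)=z_f\,\partial_{z_f}\log\cor{\sigma_S}_\Lambda .
\end{equation}
Moreover $\mathbb Q^\emptyset_\Lambda(f\in\eta)=z_f(\cor{\sigma_w\sigma_{w'}}_\Lambda-z_f)/(1-z_f^2)$, where $w,w'$ are the white vertices of $f$. This converges as $\Lambda$ exhausts $\FF$.

\subsection{Domains}
\label{sec:dom}

By tameness, two vertices of the same color are joined by a path of that color which stays within distance $O(1)$ of the segment between them, and whose length is at most a constant times one plus their distance.

For large $r$, take the component of $G^\BB\cap\D_r$ containing a fixed neighbor of $o$, and add the finite components of its complement. We get a set $V_r$ of black vertices which is connected and has a connected complement. Let $\Lambda_r$ be the set of faces with a vertex in $V_r$. Let $\partial_r$ be the set of white vertices belonging both to a face in $\Lambda_r$ and to a face outside it.

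The sets $\Lambda_r$ increase with $r$, and $\Lambda_r$ differs from $\D_r$ only within distance $O(1)$ of the circle. In particular $|\partial_r|=O(r)$, and a vertex belongs to $\partial_r$ for $O(1)$ integers $r$. Since $V_r$ and its complement are connected, planarity shows that the faces outside $\Lambda_r$ around a given white vertex are consecutive.

\section{Couplings of 8V and Ising models}
\label{sec:coupl}

\subsection{Finite-volume correspondence}

Given the spins of the 8V-model, we define a random set of faces $\zeta$. A face whose white spins differ is never in $\zeta$. The other faces belong to $\zeta$ independently, with probability $1-\frac AC$ if their black spins agree and $1-\frac DB$ otherwise. By \eqref{eq:spin}, the joint weight of a face is
\begin{equation}
\label{eq:joint}
y+x\Sigma\quad\text{if }f\notin\zeta,\qquad\qquad(1-y)(1-x\Sigma)\,\mathbf 1_{\sigma_w=\sigma_{w'}}\quad\text{if }f\in\zeta .
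\end{equation}
Faces outside $\zeta$ do not depend on the white spins.

Let $\Gamma$ be a simple cycle of $G^\BB$ and let $\xi$ be a spin configuration on $\Gamma$. Let $F_\Gamma$ be the set of faces with both white vertices inside $\Gamma$. We denote by $\PP^\xi_\Gamma$ the law of $(\sigma,\zeta)$ inside $\Gamma$ given by the product of \eqref{eq:joint} over $F_\Gamma$, with $\sigma=\xi$ on $\Gamma$. The next lemma is a version, with boundary, of \cite[Corollary~14]{Melotti}.

\begin{Le}
\label{le:finite}
Under $\PP^\xi_\Gamma$ the following holds.
\begin{enumerate}
\item The black spins have the law of $st$, where $s$ and $t$ are independent Ising models $\beta$ and $\alpha$ with boundary conditions $+$ and $\xi$.
\item Given the black spins, the white spins form a free Ising model on $F_\Gamma$ with the couplings of Theorem~\ref{theo:class}, and $\zeta$ is its random-cluster representation.
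\item If $\xi\equiv+$, then $\PP^+_\Gamma(\zeta\in\mathrm{Ev}_S)\le\cor{\sigma_S}$, the right-hand side referring to the dual of the Ising model $\beta$.
\end{enumerate}
\end{Le}

\begin{proof}
Point 2 is a restatement of the definitions. For point 1, the weight of the pair $(s,t=s\sigma)$ at a face is proportional to
\[
(1+y\,s_bs_{b'})(1+x\,s_bs_{b'}\Sigma)=(1+xy\Sigma)+(y+x\Sigma)\,s_bs_{b'} .
\]
Summing over $s$ gives a sum over the subsets of $F_\Gamma$ that are even at each black vertex strictly inside $\Gamma$. These subsets are exactly the domain walls of the white spins, and their weights agree with \eqref{eq:spin}.

If $\xi\equiv+$, the domain walls of the black spins range over all even subgraphs of $F_\Gamma\subset G^\WW$. The same computation with the colors exchanged shows that the white spins are the product of two independent free Ising models, namely the duals of $\alpha$ and $\beta$. By point 2, $\PP^+_\Gamma(\mathrm{Ev}_S)$ is the expectation of $\sigma_S$. It is thus a product of two correlations, one at most $1$ and the other at most $\cor{\sigma_S}$.
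\end{proof}

\subsection{Clusters of the boundary}

In this subsection $\cor{\cdot}$ and $g$ refer to a fixed cold function.

\begin{Def}
A random subset of a finite set of faces is \emph{thin} if it can be coupled to lie inside a random set $\zeta$ such that $\PP(\zeta\in\mathrm{Ev}_S)\le\cor{\sigma_S}$ for all finite $S\subset\WW$.
\end{Def}

By (I2), a sample of $\phi_\Lambda$ is thin. So are the domain walls of the Ising model in $V_r$ with plus boundary conditions, because the Edwards--Sokal coupling and duality place them inside a sample of $\phi_{\Lambda_r}$. If $\beta$ is cold, then $\zeta$ is thin under $\PP^+_\Gamma$, by Lemma~\ref{le:finite}.

\begin{Le}
\label{le:volume}
Let $\zeta$ be thin, let $\partial\subset\WW$ be finite, and let $U$ be the set of vertices joined to $\partial$ in $\zeta$. Then $\PP(|U|\ge N)\le e^{O(|\partial|)-\kappa N}$, with constants independent of $\zeta$ and $\partial$.
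\end{Le}

\begin{proof}
We may assume that $\zeta$ itself satisfies the bound on $\mathrm{Ev}_S$. Let $R$ be larger than the diameters of the faces, and set $\delta_R=\sup_a\sum_{|v-a|>R}g(a,v)$. This is exponentially small in $R$. By (I1) and induction, $\cor{\sigma_S}\le\delta_R^{|S|/2}$ whenever the points of $S$ are at mutual distances larger than $R$.

Choose by a fixed rule a maximal subset $U'$ of $U$ with mutual distances larger than $R$. Then $|U'|\gtrsim|U|/R^2$. Consider the graph that joins white vertices at distance at most $3R$; it has degree $O(R^2)$. In this graph every component of $U'\cup\partial$ meets $\partial$. By a breadth-first exploration from $\partial$, there are at most $O(R^2)^{m+|\partial|}$ possible sets $U'$ of size $m$.

At most $|\partial|$ clusters meet $U$. Removing at most one point of $U'$ from each of them gives a set $S\subset U'$ such that $\mathrm{Ev}_S$ holds and $|S|\ge m-|\partial|$. A union bound over $U'$ and $S$ yields, when $\delta_R\le1$,
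\[
\PP(|U'|=m)\le O(R^2)^{m+|\partial|}\,2^m\,\delta_R^{(m-|\partial|)/2}.
\]
For a large fixed $R$ this is at most $e^{O(|\partial|)-m}$.
\end{proof}

Now let $\zeta$ be any random set of faces. For $r\le n$, let $I_{r,n}$ be the set of white vertices joined, by a possibly empty path in $\zeta\setminus\Lambda_r$, to a vertex of a face outside $\Lambda_n$. The vertices of $I_{r,n}$ that belong to a face of $\Lambda_r$ lie in $\partial_r$.

\begin{Le}
\label{le:arms}
Suppose that for each large $n$ the law of $\zeta\cap\Lambda_n$ has density at most $e^{O(n)}$ with respect to the law of a thin set. Then there is a constant $M$ such that, with probability tending to $1$ as $n\to\infty$, some integer $r\in[\frac n2,n]$ satisfies $|I_{r,n}\cap\partial_r|\le M$.
\end{Le}

\begin{proof}
Let $U$ be the set of vertices joined to $\partial_n$ in $\zeta\cap\Lambda_n$. By Lemma~\ref{le:volume}, $\PP(|U|\ge N)\le e^{O(n)-\kappa N}$, so $|U|=O(n)$ with probability tending to $1$. Each set $I_{r,n}\cap\partial_r$ is contained in $U$, and a vertex lies in $O(1)$ of these sets. Hence $\sum_{n/2\le r\le n}|I_{r,n}\cap\partial_r|=O(n)$.
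\end{proof}

We denote by $\mathsf r$ the largest such integer, when there is one. Since $I_{r,n}$ decreases with $r$, we have:
\begin{equation}
\label{eq:stop}
\text{the event $\{\mathsf r=r,\ I_{r,n}=I\}$ depends only on the faces outside $\Lambda_r$ that have a vertex in $I$.}
\end{equation}

\subsection{Proof of Theorem~\ref{theo:class}}

We assume the hypotheses of the theorem. Let $\mu$ be a Gibbs measure for the spins of the 8V-model, extended to $(\sigma,\zeta)$.

\begin{Prop}
\label{prop:finite}
Almost surely, all clusters of $\zeta$ are finite.
\end{Prop}

\begin{proof}
The four weights are comparable. So changing the spins outside the vertices of $\Lambda_n$ changes the conditional law of $(\sigma,\zeta)$ on $\Lambda_n$ by a factor $e^{O(n)}$. If $\Gamma$ surrounds $\Lambda_{2n}$, the restrictions of $\mu$ and $\PP^+_\Gamma$ to $\Lambda_n$ are both mixtures of these conditional laws. Hence Lemma~\ref{le:arms} applies to $\zeta$.

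Condition on the spins, on $\mathsf r=r$ and on $\zeta\setminus\Lambda_r$. By \eqref{eq:stop} the faces of $\Lambda_r$ are still independent, and each is absent from $\zeta$ with probability at least $\min(\frac AC,\frac DB)\ge\kappa$. Only $O(M)$ of them touch $I_{r,n}$. With probability bounded below, none of these is in $\zeta$. In that case every infinite cluster is contained in $I_{r,n}$, which avoids $\D_{n/2-O(1)}$. Letting $n\to\infty$, we see that all clusters are finite with positive probability. This holds for every Gibbs measure.

The finiteness of all clusters is unaffected by changing finitely many faces. By Kolmogorov's law, its conditional probability given $\sigma$ is $0$ or $1$, and the event $\mathcal T$ on which it is $0$ is a tail event of $\sigma$. If $\mu(\mathcal T)>0$, then $\mu(\cdot\mid\mathcal T)$ is a Gibbs measure that contradicts the previous paragraph.
\end{proof}

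Let $\Gamma_n$ be the outermost simple cycle of $G^\BB$ in $\D_n$ that surrounds $o$ and has no face in $\zeta$. By Proposition~\ref{prop:finite} and planar duality, almost surely $\Gamma_n$ exists for large $n$ and eventually surrounds any given disc. The event $\{\Gamma_n=\Gamma\}$ depends only on the faces outside $F_\Gamma$. By \eqref{eq:joint}, given $\Gamma_n$, the spins $\xi$ on it and everything outside it, the law inside is $\PP^\xi_{\Gamma_n}$.

We apply Lemma~\ref{le:finite} and let $n\to\infty$. Free Ising measures converge along any exhaustion. So point 2 shows that, given the black spins, the white spins have the law stated in the theorem.

Plus measures also converge along any exhaustion, and any subsequential limit $\nu$ of the laws of $t$ is a Gibbs measure of the Ising model $\alpha$. So point 1 gives, for finite $S\subset\BB$,
\begin{equation}
\label{eq:product}
\mu(\sigma_S)=\nu^+_\beta(s_S)\,\nu(t_S).
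\end{equation}
If $\mu$ is flip-invariant, \eqref{eq:product} remains true when $\nu$ is replaced by its symmetrization. Thus every 8V Gibbs measure has the stated form. As $\nu^+_\beta(s_S)>0$ when $|S|$ is even, \eqref{eq:product} determines the flip-invariant measure $\nu$.

Conversely, let $\nu$ be a flip-invariant Gibbs measure of the Ising model $\alpha$. Take deterministic cycles $\Gamma$ exhausting the plane. Any subsequential limit $\mu$ of $\int\PP^\xi_\Gamma\,\nu(\mathrm d\xi)$ is a flip-invariant Gibbs measure, and it satisfies \eqref{eq:product} by Lemma~\ref{le:finite}. By the first part, $\mu$ is the measure built from $\nu$. The construction is clearly affine in $\nu$. \qed

\begin{Rk}
\label{rk:cov}
Suppose that $\beta$ is cold and that the Gibbs measure is unique. It is then the limit of $\PP^+_\Gamma$, up to a global flip. Flipping the white spins of a cluster preserves $\PP^+_\Gamma$. Hence $\sigma_b\sigma_w$ is centered for each edge $\{b,w\}$, and its covariance with $\sigma_{b'}\sigma_{w'}$ is at most, in absolute value, the probability that $w$ and $w'$ are in the same cluster. By point 3 of Lemma~\ref{le:finite}, edge-edge covariances decay exponentially.
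\end{Rk}

\section{Kasteleyn matrices}
\label{sec:kast}

We now study a single Ising model $\alpha$, with $\alpha$ bounded away from $0$ and $\frac\pi2$.

\subsection{Inverse matrices}
\label{sec:inv}

Orient each edge $e\in\EE$ from black to white, and let $f$ be the face on its right. Let $e^\bullet$ and $e^\circ$ be the other sides of $f$ at the black and at the white endpoint of $e$. We define a matrix on $\EE\times\EE$ whose non-zero entries are
\[
\KK(e,e)=\pm1,\qquad\KK(e,e^\bullet)=\pm\cos\alpha(f),\qquad\KK(e,e^\circ)=\pm\sin\alpha(f).
\]
Its rows and columns are the two vertex classes of the planar bipartite graph $G^Q$ which carries the dimer representation of the 6V-model, and the signs are Kasteleyn signs. Up to diagonal unitary factors, this is the matrix of \cite[Section~5]{BdTR}. For a finite $\Lambda\subset\FF$, let $\KK_\Lambda$ be obtained by setting $\alpha=\frac\pi2$ outside $\Lambda$. It is block diagonal, with finite blocks.

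For $e=\{b,w\}$ and $e'=\{b',w'\}$, the order-disorder correlator of the dual model is
\[
Y_\Lambda(e,e')=\pm\Big\langle\sigma_w\sigma_{w'}\prod_{f\in\gamma\cap\Lambda}e^{-2J^*_f\sigma_f}\Big\rangle_\Lambda ,
\]
where $\gamma$ is a black path from $b$ to $b'$ and $\sigma_f$ is the product of the two white spins of $f$. We use the classical \emph{propagation equation}; see \cite{Dubedat}, \cite[Section~3]{CCK} or \cite[Section~2]{CIM}. It results from the identity $1=\sin\alpha(f)\,e^{-2J_f^*\sigma_f}+\cos\alpha(f)\,\sigma_f$ and from the two values $\pm1$ taken by the correlator on the diagonal. In matrix form it states that $\KK_\Lambda Y_\Lambda=2I$ for a suitable choice of signs. The high-temperature expansion of $Y_\Lambda$ is that of $\cor{\sigma_w\sigma_{w'}}_\Lambda$ with signs inserted. Therefore
\begin{equation}
\label{eq:bound}
|\KK_\Lambda^{-1}(e,e')|=|\KK_\Lambda^{-1}(e',e)|\le\tfrac12\cor{\sigma_w\sigma_{w'}}_\Lambda ,
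\end{equation}
with equality if $b$ and $b'$ are joined by a black path avoiding $\Lambda$.

From now on $\alpha$ is cold. Any pointwise limit of $\KK_\Lambda^{-1}$ is a two-sided inverse of $\KK$ and is bounded by $g$. Having summable rows, it is the only inverse with bounded entries, and we denote it by $\KK^{-1}$. Fix $L$ at least as large as the diameters of the faces. For $a,v\in\WW$, set
\[
H(a,v)=\max\big\{|\KK^{-1}(e,e')|\ :\ e\text{ within distance $L$ of $a$},\ e'\text{ within distance $L$ of $v$}\big\}.
\]
Then $H\lesssim g$. Consider the following condition: for each choice of $o$ there is $\kappa>0$ such that, for each $r\ge1$ and all $v,v'$ far enough from $o$,
\begin{equation}
\label{eq:M}
\sum_{a\in\WW\cap\D_r}H(a,v)H(a,v')\ \ge\ \kappa\,r^2\,H(o,v)H(o,v').
\tag{M}
\end{equation}

\begin{Prop}
\label{prop:AH}
If $\alpha$ is cold and \eqref{eq:M} holds, every Gibbs measure of the Ising model $\alpha$ is a mixture of $\nu^+_\alpha$ and $\nu^-_\alpha$.
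\end{Prop}

The proof occupies the next two subsections. Sums over vertices there are over white vertices.

\subsection{A single interface}

\begin{Le}
\label{le:linear}
For large $r$, every finite $\Lambda\supset\Lambda_{2r}$ and all $i,j\in\WW$,
\[
\sum_{v\in\D_r}\cor{\sigma_i\sigma_v}_\Lambda\cor{\sigma_v\sigma_j}_\Lambda\lesssim r\,\cor{\sigma_i\sigma_j}_\Lambda .
\]
\end{Le}

\begin{proof}
Let $N$ be the number of vertices of $\D_r$ in the cluster of $i$. By (I2), the left-hand side is at most $\phi_\Lambda(N\mathbf 1_{i\leftrightarrow j})$. So it suffices to show that $N$ has expectation $O(r)$ given $i\leftrightarrow j$.

Condition on a configuration $\psi$ outside $\Lambda_{2r}$ for which $i\leftrightarrow j$ is possible. The law inside has density $e^{O(r)}$ with respect to $\phi_{\Lambda_{2r}}$. Lemma~\ref{le:volume} with $\partial=\partial_{2r}\cup\{i\}$ gives $\phi_\Lambda(N\ge m\mid\psi)\le e^{O(r)-\kappa m}$.

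Take a simple path from $i$ to $j$ in $\psi\cup\Lambda_{2r}$, and shortcut it between its first and last visits to $\D_{2r-O(1)}$. The new path uses $O(r)$ faces of $\Lambda_{2r}$, so $\phi_\Lambda(i\leftrightarrow j\mid\psi)\ge e^{-O(r)}$. Hence $\phi_\Lambda(N\ge m\mid\psi,\,i\leftrightarrow j)\le e^{O(r)-\kappa m}$, which gives the claim.
\end{proof}

We call a white vertex $i$ \emph{exterior} to $\Lambda$ if it has an edge $e_i=\{b_i,i\}$ such that $b_i$ is joined to infinity by a black path avoiding $\Lambda$. Exterior vertices lie on the unbounded face of $\Lambda$.

\begin{Le}
\label{le:one}
Assume \eqref{eq:M} and fix a face $f$. As $\Lambda$ exhausts $\FF$, $\partial_{z_f}\log\cor{\sigma_i\sigma_j}_\Lambda$ tends to $0$, uniformly over pairs of exterior vertices $i,j$ that are connected in $\Lambda$.
\end{Le}

\begin{proof}
Let $o$ be a white vertex of $f$, and consider a sequence of triples $(\Lambda,i,j)$. It is enough to prove convergence along a subsequence. We may assume that $i$ and $j$ are connected to $o$ in $\Lambda$, as otherwise the derivative vanishes. By Griffiths' inequality and \eqref{eq:bound}, we can extract a subsequence along which the following limits exist for all $v$ and $e$:
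\[
\rho=\lim\frac{\cor{\sigma_i\sigma_o}_\Lambda\cor{\sigma_o\sigma_j}_\Lambda}{\cor{\sigma_i\sigma_j}_\Lambda},\qquad
u(v)=\lim\frac{\cor{\sigma_i\sigma_v}_\Lambda}{\cor{\sigma_i\sigma_o}_\Lambda},\qquad
X(e)=\lim\frac{\KK_\Lambda^{-1}(e,e_i)}{\cor{\sigma_i\sigma_o}_\Lambda}.
\]
We define $u'$ and $X'$ in the same way with $j$ in place of $i$. Since $i$ and $j$ go to infinity, $\KK X=\KK X'=0$. Also $|X(e)|\le u(w)$ if $w$ is the white endpoint of $e$, and $u$ changes by a bounded factor between neighbors. Lemma~\ref{le:linear}, applied to the pairs $(i,j)$ and $(a,i)$, gives for large $r$ and $R$
\begin{equation}
\label{eq:two}
\rho\sum_{a\in\D_r}u(a)u'(a)\lesssim r,\qquad\qquad\sum_{v\in\D_{3R}}g(a,v)u(v)\lesssim R\,u(a),
\end{equation}
uniformly in $a$. The same statements hold for $u'$ and $X'$.

By the case of equality in \eqref{eq:bound}, $\cor{\sigma_i\sigma_j}_\Lambda=2|\KK_\Lambda^{-1}(e_i,e_j)|$. We differentiate using $\partial\KK_\Lambda^{-1}=-\KK_\Lambda^{-1}(\partial\KK_\Lambda)\KK_\Lambda^{-1}$. The matrix $\partial_{z_f}\KK_\Lambda$ is supported on the sides of $f$, so
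\begin{equation}
\label{eq:deriv}
\limsup\big|\partial_{z_f}\log\cor{\sigma_i\sigma_j}_\Lambda\big|\lesssim\rho\,\max_{e,e'\text{ sides of }f}|X(e)X'(e')| .
\end{equation}

Let $\varphi$ be a $\frac1R$-Lipschitz function equal to $1$ on $\D_R$ and to $0$ outside $\D_{2R}$, evaluated on edges at their white endpoint. Since $\KK X=0$, the function $\KK(\varphi X)$ is $O(u/R)$ and is supported in $\mathbb A_R=\D_{3R}\setminus\D_{R/2}$. As $\varphi X=\KK^{-1}\KK(\varphi X)$, each side $e$ of $f$ satisfies
\[
|X(e)|\lesssim\frac1R\sum_{v\in\mathbb A_R}H(o,v)u(v).
\]
Now fix $r$, and take $R$ so large that \eqref{eq:M} holds for $v,v'\in\mathbb A_R$. Using $H\lesssim g$ and the second bound of \eqref{eq:two}, we get
\[
|X(e)X'(e')|\lesssim\frac1{r^2}\sum_{a\in\D_r}\Big(\frac1R\sum_{v\in\mathbb A_R}g(a,v)u(v)\Big)\Big(\frac1R\sum_{v'\in\mathbb A_R}g(a,v')u'(v')\Big)\lesssim\frac1{r^2}\sum_{a\in\D_r}u(a)u'(a).
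\]
By the first bound of \eqref{eq:two}, the right-hand side of \eqref{eq:deriv} is $O(1/r)$. Since $r$ is arbitrary, it is zero.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:AH}}

Let $\nu$ be a Gibbs measure and let $\eta$ be its domain walls. The law of $\eta\cap\Lambda_n$ has density $e^{O(n)}$ with respect to its law under plus boundary conditions on $V_{2n}$, which is thin. We apply Lemma~\ref{le:arms} to $\eta$.

On the event $\{\mathsf r=r,\ I_{r,n}=I\}$, let $\Lambda$ consist of $\Lambda_r$ and of all faces with no vertex in $I$. Then $\Lambda_{\lceil n/2\rceil}\subset\Lambda\subset\Lambda_n$. By \eqref{eq:stop}, given this event and $\eta\setminus\Lambda$, the law of $\eta\cap\Lambda$ is $\mathbb Q^S_\Lambda$, where $S$ is the set of odd vertices of $\eta\setminus\Lambda$. The faces of $\eta\setminus\Lambda$ have both white vertices in $I$, and a vertex of $I\setminus\partial_r$ has all its faces outside $\Lambda$. Hence $S\subset I\cap\partial_r$, and $|S|\le M$.

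Each $i\in S$ is exterior to $\Lambda$. Indeed, follow a path of $\eta\setminus\Lambda_r$ from $i$ to a vertex of a face outside $\Lambda_n$. Around each vertex of this path, the faces outside $\Lambda_r$ are consecutive and lie outside $\Lambda$. Their black diagonals thus form a connected set which avoids $\Lambda$ and reaches the complement of $V_n$.

We can therefore differentiate the Pfaffian in (I3). Its minors are the correlations $\cor{\sigma_{S\setminus\{i,j\}}}_\Lambda$, and these are at most $\cor{\sigma_S}_\Lambda/\cor{\sigma_i\sigma_j}_\Lambda$ by Griffiths' inequality. This gives
\[
\big|\partial_{z_f}\log\cor{\sigma_S}_\Lambda\big|\le\sum_{\{i,j\}\subset S}\big|\partial_{z_f}\log\cor{\sigma_i\sigma_j}_\Lambda\big|,
\]
where the sum is over pairs connected in $\Lambda$. It has at most $M^2$ terms, so by Lemma~\ref{le:one} it tends to $0$ uniformly as $n\to\infty$. By \eqref{eq:energy}, $\nu(f\in\eta)=\lim_\Lambda\mathbb Q^\emptyset_\Lambda(f\in\eta)$, which does not depend on $\nu$.

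Thus $\nu$ and $\nu^+$ have the same correlations on the edges of $G^\BB$. Apply (I4) with $S$ an edge. Since the even correlations of $\nu^+$ are positive, we see that if the two measures agree on $\sigma_{S'}$ with $|S'|$ even, they agree on $\sigma_S\sigma_{S'}$. By induction they agree on all even correlations. So the symmetrization of $\nu$ is $\frac12(\nu^++\nu^-)$. As $\nu^+$ and $\nu^-$ are extremal, $\nu$ is a mixture of them. \qed

\subsection{Periodic case}
\label{sec:per}

\begin{Prop}
\label{prop:per}
If $\QQ$ and $\alpha$ are periodic and $\alpha$ is cold, then \eqref{eq:M} holds for $L$ large enough.
\end{Prop}

\begin{proof}
After a linear change of coordinates the periods are $\Z^2$. Choose periodic Kasteleyn signs. Let $\KK(z,w)$ be the Fourier transform of $\KK$ and let $P=\det\KK(z,w)$. The Newton polygon of $P$ has non-empty interior, because $G^Q$ has a periodic fractional matching with positive entries, which can be perturbed along any cycle of the torus. (Take $\frac12$ on the edges of weight $1$ and $\frac14$ on the others.)

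Being unique, $\KK^{-1}$ is periodic. It decays exponentially, so its Fourier series is an inverse of $\KK(z,w)$ near the unit torus. Hence $0$ belongs to a component $\OO$ of the complement of the amoeba of $P$. In logarithmic coordinates, $\OO$ is the interior of the domain of absolute convergence of this series. It is convex, and it is centrally symmetric by \eqref{eq:bound}. It contains no line, since the Newton polygon has non-empty interior. Therefore $\OO$ is bounded.

The curve $P=0$ is a Harnack curve \cite[Theorem~5.1]{KOS}. We use the following consequences \cite{Mikhalkin,MR}. The boundary of $\OO$ is a smooth curve with non-vanishing curvature. Above each $p\in\partial\OO$, the polynomial $P$ has exactly one zero $(z_p,w_p)$, and $\mathrm dP\ne0$ there. By Jacobi's formula, $\adj\KK(z_p,w_p)\ne0$.

For $m\ne0$, let $\chi(m)=\max_{p\in\partial\OO}p\cdot m$, attained at $p=p(m)$. The smooth-point asymptotics of \cite{PW} state that the coefficient of $z^{m_1}w^{m_2}$ in $\KK(z,w)^{-1}$ is
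\[
|m|^{-1/2}\,z_p^{-m_1}w_p^{-m_2}\,\big(c(p)\adj\KK(z_p,w_p)+o(1)\big),
\]
uniformly in the direction of $m$, with $|c|$ continuous and positive. (In Cauchy's formula one pushes the contour of the variable with the larger exponent across the simple pole near $(z_p,w_p)$. The residue is a one-dimensional integral with a single saddle point, which is non-degenerate because of the curvature.) If $L$ is large enough for the maximum in $H$ to cover a fundamental domain at each end, we obtain, for $|v-a|$ large,
\[
H(a,v)\asymp|v-a|^{-1/2}e^{-\chi(v-a)} .
\]
As $\OO$ is strictly convex, $\chi$ is $C^1$ away from $0$, with gradient $p(\cdot)$. So for fixed $a$ and $v\to\infty$ we have $\chi(v-a)=\chi(v)-p(v)\cdot a+o(1)$. Hence $H(a,v)\gtrsim e^{p(v)\cdot a}H(o,v)$ for $v$ far enough, with a constant independent of $a$. Finally $(p(v)+p(v'))\cdot a\ge0$ on at least half of $\D_r$, which gives \eqref{eq:M}.
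\end{proof}

We recall the phase diagram of a periodic planar ferromagnet with couplings $\lambda J$. There is a critical value $\lambda_c\in(0,\infty)$. Correlations decay exponentially for $\lambda<\lambda_c$, and those of the dual model do so for $\lambda>\lambda_c$; see \cite{ABF} and \cite[Theorem~4.4 and its proof]{CDC}. The spontaneous magnetization vanishes for $\lambda\le\lambda_c$ \cite{DCL}.

\begin{proof}[Proof of Theorem~\ref{theo:ising} in the periodic case]
If $\lambda_c\ge1$, the magnetization vanishes and the Gibbs measure is unique. Otherwise $\alpha$ is cold, and we apply Propositions~\ref{prop:per} and~\ref{prop:AH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:per}]
The case $\alpha=\beta$ is Lemma~\ref{le:6v}. Suppose that $\alpha<\beta$, and let $\lambda_c$ refer to the couplings of $\alpha$. The couplings of $\beta$ exceed those of $\alpha$ by a factor $\lambda>1$. So if $\lambda_c\le1$, then $\beta$ is cold by Griffiths' inequality. If $\lambda_c>1$, we exchange the colors. The larger function becomes $\frac\pi2-\alpha$, and it is cold because its dual is the Ising model $\alpha$.

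In both cases Theorem~\ref{theo:class} applies. By Theorem~\ref{theo:ising}, the Ising model appearing there has only one flip-invariant Gibbs measure. The decay of covariances is Remark~\ref{rk:cov}.
\end{proof}

\section{$Z$-invariant regime}
\label{sec:zinv}

In this section $\QQ$ is a lozenge graph with $\epsilon\le\theta\le\frac\pi2-\epsilon$.

\subsection{Lozenge graphs}
\label{sec:loz}

The angle $\alpha$ of \eqref{eq:zinv} is the quantile of order $\frac2\pi\theta$ of the density proportional to $(1-k^2\sin^2t)^{-1/2}$ on $[0,\frac\pi2]$. These densities have a strictly monotone likelihood ratio, so $\alpha$ is strictly increasing in $k^2$. By compactness, the weights satisfy the bounds of Theorem~\ref{theo:class} whenever $k^2<l^2$. We use three known facts.
\begin{enumerate}
\item[(Z1)] If $k^2>0$, then $\alpha$ is cold. Indeed, the critical couplings correspond to $k=0$, and the dual couplings are at most the critical ones times a constant smaller than $1$. Exponential decay in this situation is \cite[Theorem~2.1]{Lis}.
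\item[(Z2)] If $k^2\le0$, the magnetization vanishes. Indeed, it equals $k^{1/4}$ for $k\in(0,1)$ by \cite[Proposition~1.5]{CIM}, and it is monotone in $k^2$.
\item[(Z3)] Exchanging the colors replaces $(k,l)$ by $(l^*,k^*)$, where $(1-k^2)(1-k^{*2})=1$. See \cite[Section~4.5]{BdTR}.
\end{enumerate}

A \emph{train-track} is a bi-infinite chain of rhombi glued along parallel sides. A path in $\QQ$ is \emph{minimal} if it crosses no train-track twice; geodesics are minimal. The steps of a minimal path lie in an open half-plane \cite{Kenyon}. We need a quantitative version of this fact, as in \cite{BdTRlap}.

\begin{Le}
\label{le:sector}
The directions of the steps of a minimal path lie in an interval of length $\pi-2\epsilon$.
\end{Le}

\begin{proof}
Consider two steps, with directions $\gamma$ and $\gamma'$. It suffices to show that their angle is at most $\pi-2\epsilon$. If their train-tracks meet, $e^{i\gamma}$ and $e^{i\gamma'}$ are parallel to the sides of a rhombus, and this is clear.

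Otherwise, the sides of the two train-tracks that contain the end of the path are nested; say the second lies in the first. The first train-track runs at an angle at least $2\epsilon$ from $\pm e^{i\gamma}$. So the side containing the end of the path contains a cone of half-angle $2\epsilon$ around $e^{i\gamma}$, and the other side contains one around $-e^{i\gamma}$. The same holds for $\gamma'$. The cones around $-e^{i\gamma}$ and $e^{i\gamma'}$ are then disjoint, which gives the claim.
\end{proof}

\subsection{Asymptotics of coefficients}

Fix $k\in(0,1)$, and let $\mathrm K=\mathrm K(k)$, $k'=\sqrt{1-k^2}$ and $h=\pi\mathrm K(k')/\mathrm K$. Define
\[
\lambda(p)=\log\frac{\dn(\mathrm Kp/\pi\mid k)}{\sqrt{k'}} .
\]
This function is even and analytic for $|\operatorname{Im}p|<h$, and $\lambda(p+\pi)=-\lambda(p)$. Hence, for real $p$, there is a function $\ell_p$ on $\VV$ that vanishes at $o$ and increases by $\lambda(p-\gamma)$ along each edge of direction $\gamma$. We set
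\[
\chi(a,v)=\max_{p\in\R}\big(\ell_p(v)-\ell_p(a)\big).
\]

\begin{Le}
\label{le:saddle}
Let $\gamma_1,\dots,\gamma_m$ span an interval $\mathcal I$ of length at most $\pi-2\epsilon$, and let $\Phi(p)=\sum_j\lambda(p-\gamma_j)$. Then $\Phi$ has a single local maximum $p_0$ on $\R/2\pi\Z$. It lies in $\mathcal I$, and
\[
-\Phi''(p_0)\asymp m,\qquad\qquad\re\Phi(p_0+iq)-\Phi(p_0)\gtrsim mq^2\quad\text{for }|q|\le h .
\]
Moreover, for real $p$ and $p'$, $\lambda(p)+\lambda(p')$ equals $\cos p+\cos p'$ times a number between two positive constants.
\end{Le}

The proof is in Appendix~\ref{sec:app}. The next estimate is a form of \cite[Theorem~38]{BdTR}. It is less precise, but it needs neither a finite number of edge directions nor the non-vanishing hypothesis of \cite[Corollary~37]{Melotti}. We take $L=2$ in the definition of $H$.

\begin{Prop}
\label{prop:asymp}
For $|a-v|$ large, $H(a,v)\asymp|a-v|^{-1/2}e^{-\chi(a,v)}$. Moreover \eqref{eq:M} holds.
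\end{Prop}

\begin{proof}
Let $e$ and $e'$ be distant edges. Join their midpoints by a half-edge, a minimal path of $m$ edges, and another half-edge, in such a way that the $m$ edges cross neither the train-track of $e$ nor that of $e'$. Let $\gamma_0,\gamma_1,\dots,\gamma_m,\gamma_{m+1}$ be the successive directions. By Lemma~\ref{le:sector}, the first $m+1$ of them lie in an interval of length $\pi-2\epsilon$, and so do the last $m+1$. Let $\Phi$, $\mathcal I$ and $p_0$ be as in Lemma~\ref{le:saddle}.

The bounded inverse of $\KK$ is given by the contour integral of \cite[Theorem~37]{BdTR}, recalled in \cite[Section~5.3]{Melotti}. After a shift of the variable by $ih$, the formula reads, for any $p\in\mathcal I$,
\begin{equation}
\label{eq:contour}
|\KK^{-1}(e,e')|=c\,\Big|\int_{-h}^{h}F(p+iq-\gamma_0)\,F'(p+iq-\gamma_{m+1})\,e^{-\Phi(p+iq)}\,\mathrm dq\Big| .
\end{equation}
Here $F(\cdot)=\cd(\mathrm K\cdot/\pi)$ if the first vertex of the path is white, and $F(\cdot)=\sd(\mathrm K\cdot/\pi)$ if it is black. The function $F'$ is determined in the same way by the last vertex. The constant $c>0$ depends only on $k$ and on these two colors.

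Take $p=p_0$. The poles of $F$ and $F'$ have real part $\pi$ modulo $2\pi$, whereas $|p_0-\gamma_0|$ and $|p_0-\gamma_{m+1}|$ are at most $\pi-2\epsilon$. So both factors are uniformly bounded and smooth along the contour. Also $\Phi'''=O(m)$ near the real axis. By Lemma~\ref{le:saddle} and Laplace's method, the integral equals
\begin{equation}
\label{eq:laplace}
\sqrt{\frac{2\pi}{|\Phi''(p_0)|}}\ e^{-\Phi(p_0)}\,\big(F(p_0-\gamma_0)F'(p_0-\gamma_{m+1})+o(1)\big),
\end{equation}
uniformly as $m\to\infty$. If $e$ is near $a$ and $e'$ is near $v$, then $m\asymp|a-v|$ and $\Phi(p_0)=\chi(a,v)+O(1)$. This gives the upper bound on $H$.

For the lower bound, take a geodesic from $a$ to $v$, and let $e$ and $e'$ be its second and its next-to-last edges. Then both ends of the path in \eqref{eq:contour} are white. The function $\cd(\mathrm Kp/\pi)$ is bounded below for $|p|\le\pi-2\epsilon$, so the last factor of \eqref{eq:laplace} is bounded below.

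We turn to \eqref{eq:M}. Let $p(v)$ be the maximizer of $p\mapsto\ell_p(v)$. By Lemma~\ref{le:saddle} and the bound on third derivatives, this function has second derivative at most $-\kappa|v|$ on a neighborhood of $p(v)$ of fixed size. Fix $a$ and let $v\to\infty$. Then $p\mapsto\ell_p(v)-\ell_p(a)$ has a local maximum at distance $o(1)$ from $p(v)$. By Lemma~\ref{le:saddle} it is the global maximum. Hence $\chi(a,v)\le\chi(o,v)-\ell_{p(v)}(a)+o(1)$, and so
\[
H(a,v)\gtrsim e^{\ell_{p(v)}(a)}H(o,v)
\]
for $v$ far enough, with a constant independent of $a$.

It remains to show that, for any $p,p'$, the function $\ell_p+\ell_{p'}$ is non-negative at $\gtrsim r^2$ white vertices of $\D_r$. Write $\{p,p'\}=\{\bar p-d,\bar p+d\}$ modulo $2\pi$, with $0\le d\le\frac\pi2$. By the last part of Lemma~\ref{le:saddle}, the increment of $\ell_p+\ell_{p'}$ along an edge of direction $\gamma$ has the sign and the order of $\cos d\,\cos(\gamma-\bar p)$. From each vertex there is an edge with $\cos(\gamma-\bar p)\ge\sin\epsilon$. Following $\lfloor r/2\rfloor$ such edges from $o$, we reach a vertex where $\ell_p+\ell_{p'}\gtrsim r\cos d$. All increments are $O(\cos d)$. So the function is non-negative on a disc of radius $\gtrsim r$ around that vertex, as required.
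\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ising} on lozenge graphs]
If $k^2\le0$, the Gibbs measure is unique by (Z2). If $k^2>0$, we combine (Z1) with Propositions~\ref{prop:asymp} and~\ref{prop:AH}.
\end{proof}

\subsection{Gibbs measure}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The case $k^2=l^2$ is Lemma~\ref{le:6v}. Let $k^2<l^2$. If $l^2\le0$, then $k^{*2}>0$. So by (Z3) we may assume, for the proof of uniqueness, that $l^2>0$. Then $\beta$ is cold by (Z1), and Theorems~\ref{theo:class} and~\ref{theo:ising} show that there is a unique Gibbs measure $\mathcal P$. The decay of covariances is Remark~\ref{rk:cov}.

We now prove \eqref{eq:local}, with the original coloring. Suppose first that $k$ and $l$ are non-zero. By uniqueness, $\mathcal P$ is the limit of the law of $\tau$ under $\PP^+_\Gamma$. This finite-volume law is that of the 8V-model in which $\alpha=\beta=\frac\pi2$ outside $F_\Gamma$, since such faces force their black spins to agree and ignore their white spins. We may regard it as a model on a quadrangulation of the sphere.

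By \cite[Proposition~22 and Theorem~23]{Melotti}, extended to these boundary values by continuity, it satisfies \eqref{eq:local} with $K_{k,k}^{-1}$ and $K_{l,l}^{-1}$ replaced by their finite-volume versions. Up to fixed phases, the entries of these are the entries of $\KK_{F_\Gamma}^{-1}$ for the moduli $k$ and $l$. They are bounded by \eqref{eq:bound}, which does not require coldness. So every subsequential limit is a bounded inverse. For a non-zero modulus, the only bounded inverse is the local one \cite[Theorem~37]{BdTR}. This proves \eqref{eq:local}.

If one modulus is zero, we approach it by positive values. Limits of Gibbs measures are Gibbs measures, so by uniqueness the left-hand side of \eqref{eq:local} is continuous in $(k^2,l^2)$. The contour integrals on the right-hand side converge to their expression at modulus zero. This is by dominated convergence: in the variable of \cite{BdTR}, the integrands decay exponentially in the imaginary part, uniformly for small moduli.
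\end{proof}

\appendix

\section{Proof of Lemma~\ref{le:saddle}}
\label{sec:app}

The terms of the sums below do not all have the same sign, and we use the equation $\Phi'(p_0)=0$ to compensate for the negative ones. A related counting argument appears in \cite[Appendix~B]{Melotti}.

For real $p$, write $u=\mathrm Kp/\pi$. Define
\[
\varsigma(p)=-\lambda'(p)=\frac{\mathrm Kk^2}{\pi}\,\frac{\sn u\,\cn u}{\dn u},\qquad\qquad
\psi_q(p)=\frac{\re\lambda(p+iq)-\lambda(p)}{q^2},
\]
with $\psi_0=-\frac12\lambda''$. The ratio $\varsigma(p)/\sin p$ lies between two positive constants. So $\lambda(p)=\Psi(\cos p)$ for an odd function $\Psi$ with $\Psi'\asymp1$. This proves the last assertion of the lemma.

The addition formulas \cite{Lawden} give
\[
\dn(u+v)\dn(u-v)=\frac{\dn^2u-k^2\sn^2v\,\cn^2u}{1-k^2\sn^2v\,\sn^2u}.
\]
Take $v=i\mathrm Kq/\pi$ and $\omega=-k^2\sn^2v$, which increases from $0$ to $\infty$ as $q$ goes from $0$ to $h$. We get
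\[
\psi_q(p)=\frac1{2q^2}\log\frac{1+\omega\cd^2u}{1+\omega\sn^2u},\qquad\qquad
\psi_0(p)=\frac{\mathrm K^2k^2}{2\pi^2}\,\big(\cd^2u-\sn^2u\big).
\]
Recall that $\cd u=\sn(\mathrm K-u)$. So for each $q\in[0,h]$, the function $\psi_q$ is even, strictly decreasing on $[0,\pi]$, and changes sign under $p\mapsto p+\pi$. As a function of $(q,p)\in[0,h]\times(-\pi,\pi)$ it is continuous with values in $(-\infty,+\infty]$, and it is infinite only at $(h,0)$. The function $\varsigma$ is odd and changes sign under $p\mapsto p+\pi$. It is increasing on $[0,\frac\pi2]$, since $\varsigma'=2\psi_0$.

It follows that the argument of the vector $(\psi_q(p),\varsigma(p))$ is strictly increasing in $p$, and gains $\pi$ when $p$ does. For $\vartheta\in(0,\pi)$, the determinant of the vectors at $-\vartheta$ and at $p$ is therefore positive when $-\vartheta<p<\pi-\vartheta$. By compactness, there is $\kappa>0$ such that
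\begin{equation}
\label{eq:det}
\varsigma(\vartheta)\,\psi_q(p)+\psi_q(\vartheta)\,\varsigma(p)\ge\kappa
\end{equation}
for all $q\in[0,h]$, $\vartheta\in[\epsilon,\pi-\epsilon]$ and $p\in[-\vartheta+\epsilon,\pi-\vartheta-\epsilon]$.

Let $p_0\in\mathcal I$ be a critical point of $\Phi$. The numbers $p_0-\gamma_j$ lie in an interval of length $\pi-2\epsilon$ containing $0$. This interval is $[-\vartheta+\epsilon,\pi-\vartheta-\epsilon]$ for some $\vartheta\in[\epsilon,\pi-\epsilon]$. Sum \eqref{eq:det} over these numbers. Since $\sum_j\varsigma(p_0-\gamma_j)=-\Phi'(p_0)=0$, we obtain
\[
\sum_j\psi_q(p_0-\gamma_j)\gtrsim m\qquad\text{for all }q\in[0,h].
\]
For $q>0$ this is the bound on $\re\Phi(p_0+iq)$, which is even in $q$. For $q=0$ it gives $-\Phi''(p_0)\gtrsim m$, and the reverse bound is trivial.

In particular every critical point in $\mathcal I$ is a strict local maximum, so there is at most one. As $\Phi(p+\pi)=-\Phi(p)$, every critical point in $\mathcal I+\pi$ is a strict local minimum. Outside these two intervals, all the numbers $\varsigma(p-\gamma_j)$ are non-zero and have the same sign, so there is no critical point. Hence $\Phi$ has exactly one local maximum, and it lies in $\mathcal I$. \qed

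\end{document}
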